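\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{M}}
\newcommand{\wt}{\mathsf{w}}
\newcommand{\fr}{\mathsf{fr}}
\newcommand{\ord}{\operatorname{ord}}
\providecommand\ldb{\llbracket}
\providecommand\rdb{\rrbracket}

\begin{document}

\title{Torsion class groups of half-factorial Dedekind domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

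\begin{abstract}
An abelian group is called realizable if it is the class group of a half-factorial Dedekind domain. Geroldinger and G\"obel proved in 2003 that simply presented groups are realizable, and Kim recently found the first groups that are not. Here we give a criterion for the realizability of a torsion group $G$ in terms of its Ulm factor $G/\bigcap_n nG$. First, we prove that if $G$ is realizable, then its Ulm factor is a direct sum of cyclic groups. Then we prove the converse whenever the reduced part of each primary component of $G$ has the same final rank as its own Ulm factor. It follows that, for every torsion group $G$, some direct sum of copies of $G$ is realizable if and only if the Ulm factor of $G$ is a direct sum of cyclic groups. Finally, we show that every reduced $p$-group is the first Ulm subgroup of a realizable reduced $p$-group. In particular, a realizable reduced $p$-group need not be simply presented.
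\end{abstract}

\maketitle

\section{Introduction}

An atomic domain is half-factorial if the length of a factorization is determined by the element being factored, and it is length-factorial if a factorization of a given element is determined by its length. Length-factorial domains are factorial: this was proved by Coykendall and Smith~\cite{CS11} and explained in terms of pure irreducibles by Chapman, Coykendall, Gotti, and Smith~\cite{CCGS21}. Thus, a length-factorial Dedekind domain has trivial class group. What half-factoriality imposes on the class group is a much older question. A ring of algebraic integers is half-factorial precisely when its class number is at most two~\cite{lC60}. On the other hand, every abelian group is the class group of a Dedekind domain~\cite{lC66}, and every finite abelian group is the class group of a half-factorial one (see \cite{aZ80,MS86}). Let us call an abelian group \emph{realizable} if it is the class group of a half-factorial Dedekind domain. Geroldinger and G\"obel~\cite{GG03} proved that Warfield groups and countable groups are realizable, and they reduced the question of whether all abelian groups are realizable \cite[Problem~15]{GKL25} to reduced $p$-groups. Kim~\cite{hK26} has recently answered that question in the negative, by showing that a realizable $p$-group $G$ with no nonzero elements of infinite height satisfies $|G| \le |G/pG| + \aleph_0$.

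Here we address the problem of deciding which torsion groups are realizable. For a torsion group $G$, set $G^1 := \bigcap_{n \ge 1} nG$. We say that the Ulm factor $G/G^1$ is \emph{large} if, for each prime $p$, the reduced part $R$ of the $p$-component of $G$ has the same final rank as $R/R^1$. Our main result, Theorem~\ref{thm:main}, states that \emph{a torsion group with large Ulm factor is realizable if and only if its Ulm factor is a direct sum of cyclic groups}. Largeness is only a condition on cardinals, and it can always be arranged by taking a direct sum of copies of $G$. Therefore we also obtain a characterization, with no extra hypothesis, of the direct summands of realizable torsion groups. Notice that the criterion puts no condition on the structure of $G^1$, although $G^1$ itself need not be realizable.

In Section~\ref{sec:necessity}, we prove that the Ulm factor of every realizable torsion group is a direct sum of cyclic groups. The main step is a counting argument showing that the generators of bounded order have scattered closure in the $p$-adic topology of the Ulm factor. We borrow from Kim the idea of selecting, inside a given generating set, a subset that generates only elements of large height or large order. His argument requires the socles of the generators to have finite height, while ours allows $G^1$ to be arbitrary.

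In Section~\ref{sec:packets}, we develop the finite combinatorics needed for the converse. Besides single generators, we use small Krull monoids, which we call blocks. We show that a certain normal form for the elements of a block is preserved when the block is replaced by finitely many finer ones.

Section~\ref{sec:roots} is devoted to adjoining roots. By iterating the refinement of blocks, we adjoin a $p$-th root of an arbitrary element without losing half-factoriality. This yields a half-factorial system of generators and blocks for every $p$-group $H$ of uncountable final rank.

In Section~\ref{sec:main}, we turn such a system into a half-factorial generating set of a prescribed group with first Ulm subgroup $H$, and we prove the main theorem. We do not settle the torsion groups whose Ulm factor is a direct sum of cyclic groups but is not large (see Remark~\ref{rem:open}), and we do not treat mixed groups.

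\section{Fundamentals}

\subsection{General Notation}

We write $\nn$ for the positive integers, $\nn_0$ for the nonnegative integers, and $\ldb a,b \rdb$ for the set of integers $n$ with $a \le n \le b$. All groups are abelian and additive, and $p$ always denotes a prime. We work in ZFC.

\subsection{Abelian Groups}

Let $G$ be a torsion group. We write $G_p$ for its $p$-component, $G[n]$ for the subgroup annihilated by $n$, and $G^{(\kappa)}$ for the direct sum of $\kappa$ copies of $G$. Set $p^\omega G := \bigcap_n p^nG$. Then $G/p^\omega G$ is a $p$-group, its $p$-adic topology is Hausdorff, and $G/G^1 \cong \bigoplus_p G/p^\omega G$. A group is \emph{$\Sigma$-cyclic} if it is a direct sum of cyclic groups. The \emph{final rank} $\fr(G)$ of a $p$-group $G$ is the minimum of the ranks of the groups $p^nG$. We use the following classical facts.

\begin{enumerate}
\item[(F1)] A countable $p$-group $G$ with $p^\omega G = 0$ is $\Sigma$-cyclic. Subgroups of $\Sigma$-cyclic groups are $\Sigma$-cyclic. A pure subgroup with $\Sigma$-cyclic quotient is a direct summand \cite[\S\S17, 18, 28]{lF70}.
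\item[(F2)] Every $p$-group $H$ has a pure $\Sigma$-cyclic subgroup $B$ such that $H/B$ is divisible of rank $\fr(H)$ \cite[\S35]{lF70}.
\item[(F3)] Let $G$ and $G'$ be reduced $p$-groups. If $p^\omega G \cong p^\omega G'$ and the Ulm factors of $G$ and $G'$ are isomorphic and $\Sigma$-cyclic, then $G \cong G'$ \cite{pC67,HM68}.
\item[(F4)] A reduced $p$-group $G$ is simply presented if $G/p^\omega G$ is $\Sigma$-cyclic and $p^\omega G$ is a direct sum of countable groups \cite[\S\S81--83]{lF73}. The latter holds if $\fr(p^\omega G) \le \aleph_0$, as $p^\omega G$ is then the direct sum of a bounded group and a countable group.
\end{enumerate}

\subsection{Words and Factorizations}

An \emph{alphabet} over a torsion group $G$ is a set $X$ of \emph{letters} together with maps $\sigma \colon X \to G$ and $\wt \colon X \to \qq_{>0}$. A \emph{word} is an element of the free commutative monoid on $X$, which we write additively. We extend $\sigma$ and $\wt$ additively, and we call $\sigma(W)$ the \emph{sum} and $\wt(W)$ the \emph{weight} of a word $W$. For $Z \subseteq X$, we let $\langle Z \rangle$ denote the subgroup generated by $\sigma(Z)$. Since $G$ is torsion, it consists of the sums of the words over $Z$. If $F$ is a subgroup of $G$, a nonempty word is \emph{$F$-minimal} if its sum lies in $F$ and no proper nonempty subword has its sum in $F$. Every word with sum in $F$ decomposes into $F$-minimal words. The $\{0\}$-minimal words are called \emph{atoms}.

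The following statement combines the realization theorem for Dedekind domains with prescribed classes of prime ideals \cite[Theorem~3.6]{CG97} and the cross number criterion of Skula and \'Sliwa \cite[Lemma~3.2]{GG98}.

\begin{prop} \label{prop:criterion}
A torsion group is realizable if and only if it is generated by an alphabet all of whose atoms have weight $1$.
\end{prop}

In such an alphabet each letter $x$ has weight $1/\ord \sigma(x)$, so the weight is the usual cross number. Duplicating a letter does not change the set of weights of atoms. Direct sums of realizable groups are realizable, and so are simply presented torsion groups, which include the $\Sigma$-cyclic and the divisible ones \cite[Lemma~3.5 and Theorem~5.1]{GG03}.

\section{The Ulm Factor of a Realizable Group} \label{sec:necessity}

Our goal in this section is to prove that realizable torsion groups have $\Sigma$-cyclic Ulm factors. We fix a torsion group $G$ and a prime $p$, and we use bars to denote images in $\bar G := G/p^\omega G$. As we will argue by induction on $|G|$, we need a condition that passes to suitable quotients.

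\begin{definition}
An alphabet is \emph{harmonic} if the weight of each of its atoms is the reciprocal of a positive integer.
\end{definition}

\subsection{Letters of Large Weight}

We begin with a variant of \cite[Lemma~3.2]{hK26}.

\begin{lemma} \label{lem:selection}
Let $X$ be an alphabet generating $G$, let $a,n \in \nn_0$, and let $E$ be a finite subgroup of $p^{n+a}G_p$. Then there is a finite set $Z \subseteq X$ such that $E \subseteq \langle Z \rangle$ and, whenever $p^a$ annihilates the $p$-component of the sum of a word over $Z$, all the multiplicities in that word are divisible by $p^n$.
\end{lemma}

\begin{proof}
Let $z_p$ be the $p$-component of $\sigma(z)$, and take $Z$ minimal such that $E \subseteq \langle p^{n+a} z_p : z \in Z \rangle$. Suppose that $p^a \sum_z k_z z_p = 0$ and that the least $p$-adic valuation $v$ of the $k_z$ is less than $n$. Multiplying by $p^{n-v}$ gives a relation among the elements $p^{n+a}z_p$ with a coefficient prime to $p$. One of these elements is therefore redundant, contrary to the minimality of $Z$.
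\end{proof}

Recall that a topological space is \emph{scattered} if each of its nonempty subsets has an isolated point.

\begin{prop} \label{prop:scattered}
Let $X$ be a harmonic alphabet generating $G$. For each $\varepsilon > 0$, the closure in $\bar G$ of the set $Y_\varepsilon := \{ \overline{\sigma(x)} : x \in X \text{ and } \wt(x) \ge \varepsilon\}$ is scattered.
\end{prop}

\begin{proof}
Suppose that the closure of $Y_\varepsilon$ contains a nonempty set $P$ without isolated points, and fix an integer $J > 1/\varepsilon$. We construct a finite rooted tree with levels $0, \dots, J+1$. To each node $s$ we attach elements $x_s, \delta_s \in \bar G$ and a finite set $Z_s \subseteq X$ with $\delta_s \in K_s := \overline{\langle Z_s \rangle}$, in such a way that the sum of the groups $K_s$ is direct.

For the root $s$, take a nonzero $x_s = \delta_s \in P$ and any suitable $Z_s$. Once a level $j < J$ is complete, give each of its nodes $B_j$ children, where $B_j$ is the sum of the numbers $\ord \sigma(z)$ over all nodes $s$ of level $j$ and all $z \in Z_s$. Give each node of level $J$ a single child, called a \emph{leaf}. The new nodes are handled one at a time. Let $s$ be a child of $t$, and let $K$ be the sum of the groups $K_r$ chosen so far. Take $a$ and $n$ with $p^aK = 0$ and $K \cap p^n \bar G = 0$. Choose $x_s$ so that
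\[
	\delta_s := x_s - x_t \in p^{n+a} \bar G,
\]
with $x_s \in P \setminus \{x_t\}$ if $s$ is not a leaf and $x_s \in Y_\varepsilon$ if it is. Lemma~\ref{lem:selection}, applied in $\bar G$, gives $Z_s$ with $\delta_s \in K_s$ and $K_s \cap K = 0$. Note that $\delta_s \neq 0$ unless $s$ is a leaf.

For each leaf $\lambda$, choose a letter $y_\lambda$ of weight at least $\varepsilon$ whose image in $\bar G$ is $x_\lambda$. This image is the sum of the $\delta_s$ along the branch ending at $\lambda$. Let $F$ be the finite subgroup of $G$ generated by all the $Z_s$ and $y_\lambda$. Applying Lemma~\ref{lem:selection} in $G$ with $a$ and $n$ large, we find a finite set $Z_\infty \subseteq X$ such that
\[
	(F \cap p^\omega G)_p \subseteq \langle Z_\infty \rangle \quad \text{and} \quad F \cap \langle Z_\infty \rangle \subseteq p^\omega G.
\]
After duplicating letters, we may assume that the sets $Z_s$, $\{y_\lambda\}$, and $Z_\infty$ are pairwise disjoint. From now on we only consider words over their union. Let $c(W)$ be the number of leaves $\lambda$ such that the multiplicity of $y_\lambda$ in $W$ is prime to $p$. Then $c(W+W') \le c(W) + c(W')$.

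For $j \le J$, a \emph{$j$-transversal} is a set of leaves containing exactly one descendant of each node of level $j$. A word \emph{lives on} a set $T$ of leaves if it involves no $y_\lambda$ with $\lambda \notin T$. We first observe that an atom $A$ that lives on a $j$-transversal and satisfies $c(A) \ge 1$ must involve a letter of $Z_s$ for some $s$ of level $j$. Indeed, the part of $A$ over $Z_\infty$ has its sum in $F \cap \langle Z_\infty \rangle$, so the rest of $A$ has sum zero in $\bar G$. Let $y_\lambda$ occur in $A$ with multiplicity $m$ prime to $p$, and let $s$ be the ancestor of $\lambda$ of level $j$. The letters $y_\mu$ in $A$ contribute $m\delta_s \ne 0$ to the summand $K_s$, and only letters of $Z_s$ can cancel this contribution.

We claim that on every $j$-transversal there lives an atom $A$ with
\begin{equation} \label{eq:ratio}
	c(A) \ge (j+1) \, \wt(A).
\end{equation}
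Consider first a $0$-transversal $\{\lambda\}$. There is a word $W$ over $\bigcup_s Z_s$ such that $y_\lambda + W$ has its sum in $F \cap p^\omega G$. For some $m$ prime to $p$, the sum of $m(y_\lambda + W)$ lies in the $p$-component of this group, so this word can be completed to a zero-sum word by letters of $Z_\infty$. Some atom $A$ in a decomposition of the resulting word satisfies $c(A) = 1 \ge \wt(A)$.

Now assume the claim for some $j < J$. A $(j+1)$-transversal is a disjoint union of $B_j$ many $j$-transversals. On each of them choose an atom satisfying~\eqref{eq:ratio}. By the observation above and the definition of $B_j$, there is a letter $z$ in some $Z_s$ that occurs in at least $k := \ord \sigma(z)$ of these atoms, say $A_1, \dots, A_k$. Then $W := A_1 + \dots + A_k - kz$ is a zero-sum word and
\[
	c(W) = \sum_{i=1}^k c(A_i) \ge (j+1) \sum_{i=1}^k \wt(A_i) > (j+1) \, \wt(W).
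\]
Hence some atom $A$ in a decomposition of $W$ satisfies $c(A)/\wt(A) > j+1$. Because $X$ is harmonic, this ratio is an integer, and so it is at least $j+2$. This proves the claim.

Finally, $\wt(A) \ge \varepsilon \, c(A)$ for every word $A$. Thus, \eqref{eq:ratio} with $j = J$ contradicts $J > 1/\varepsilon$.
\end{proof}

\subsection{A Chain of Closed Subgroups}

Identifying a letter $x$ with $(\sigma(x), \wt(x))$, we may regard alphabets as subsets of $G \times \qq_{>0}$. By Zorn's lemma, every harmonic alphabet is then contained in a maximal one. We use chains of elementary submodels in the manner customary in abelian group theory (see~\cite{EM02}). By a \emph{model} we mean an elementary submodel of $H(\theta)$, for a fixed sufficiently large regular cardinal $\theta$, that has $G$ and the alphabet $X$ under discussion as elements.

\begin{lemma} \label{lem:closed}
Let $X$ be a maximal harmonic alphabet generating $G$, let $\mm$ be a model, and set $N := G \cap \mm$. Then the following statements hold.
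\begin{enumerate}
\item The subgroup $N$ is pure in $G$, and it is generated by $X \cap \mm$.
\item If $V$ is an $N$-minimal word, then $(\sigma(V), \wt(V)) \in X$. In particular, $1/\wt(V) \in \nn$.
\item The subgroup $\bar N$ is closed in $\bar G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is immediate from elementarity.

(2) The pair $x := (\sigma(V), \wt(V))$ belongs to $\mm$. Each finite subgroup $F \in \mm$ of $G$ is contained in $N$, so $V$ is $F$-minimal provided that $\sigma(V) \in F$. By elementarity, for \emph{every} finite subgroup $F$ of $G$ containing $\sigma(V)$ there is an $F$-minimal word over $X$ with the same sum and weight as $V$.

Let $W + kx$ be an atom over $X \cup \{x\}$, where $W$ is a word over $X$. Choose successively words $V_1, \dots, V_k$ with the same sum and weight as $V$, so that $V_i$ is $F_i$-minimal for the group $F_i$ generated by $\sigma(V)$ and the letters of $W, V_1, \dots, V_{i-1}$. Let $W' + \sum_i V'_i$ be a zero-sum word, with $W'$ a subword of $W$ and $V'_i$ a subword of $V_i$. Each $V'_i$ is either empty or equal to $V_i$, because the last exception would have its sum in $F_i$. It follows that $W + \sum_i V_i$ is an atom over $X$, and it has the same weight as $W + kx$. Therefore $X \cup \{x\}$ is harmonic, and $x \in X$ by maximality. The last assertion follows by considering the atom consisting of $\ord \sigma(x)$ copies of $x$.

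(3) Suppose that $g \in G_p$ and that $\bar g$ lies in the closure of $\bar N$ but not in $\bar N$. Set $C := G/N$ and $C_0 := (N + p^\omega G)/N$, and regard $X$ also as an alphabet over $C$. Then $g + N \in p^\omega C \setminus C_0$. Take a finite set $Z_0 \subseteq X$ with $g \in \langle Z_0 \rangle$, and let $F$ be the image of $\langle Z_0 \rangle$ in $C$.

For each $n$, Lemma~\ref{lem:selection} applied in $C$ expresses $g+N$ as the sum of a word that decomposes into $F$-minimal words whose multiplicities are all divisible by $p^n$. One of these, say $U_n$, has its sum in $F \setminus C_0$. Since $F$ is finite, this sum has the same value $b$ for infinitely many $n$, and we restrict attention to those $n$. Let $V$ be a shortest word over $Z_0$ whose sum in $C$ is $-b$. Then $V$ is nonempty, and no nonempty subword of $V$ has sum zero in $C$. As $U_n$ is $F$-minimal, it follows that $U_n + V$ is $N$-minimal.

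Let $v$ be the sum of $V$ in $G$, and set $\varepsilon := \wt(V)$. By~(2), the image of $U_n + V$ in $\bar G$ lies in $Y_\varepsilon \cap \bar N$, and it is congruent to $\bar v$ modulo $p^n \bar G$. Hence $\bar v$ lies both in the closure of $\bar N$ and in the closure $P$ of $Y_\varepsilon$. Note that $P \in \mm$ and that $P$ is scattered by Proposition~\ref{prop:scattered}. So for some $k$, all points of $P \cap (\bar v + p^k \bar G)$ other than $\bar v$ have smaller Cantor--Bendixson rank in $P$ than $\bar v$. The coset $\bar v + p^k \bar G$ belongs to $\mm$ because it meets $\bar N$. Thus, $\bar v$ is definable from elements of $\mm$, and so it has a representative in $N$. This contradicts $b \notin C_0$.
\end{proof}

\begin{theorem} \label{thm:necessity}
If a torsion group $G$ is generated by a harmonic alphabet, then $G/G^1$ is $\Sigma$-cyclic. In particular, the Ulm factor of a realizable torsion group is $\Sigma$-cyclic.
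\end{theorem}

\begin{proof}
We show that $\bar G$ is $\Sigma$-cyclic by induction on $\kappa := |G|$. For countable $G$ this is~(F1). Otherwise, let $X$ be a maximal harmonic alphabet generating $G$. Take a continuous increasing chain $(\mm_\alpha)_{\alpha < \kappa}$ of models of cardinality less than $\kappa$ whose union contains $G$, and set $N_\alpha := G \cap \mm_\alpha$. By parts (1) and~(2) of Lemma~\ref{lem:closed}, the groups $N_0$ and $Q_\alpha := N_{\alpha+1}/N_\alpha$ are generated by harmonic alphabets.

The kernel of the surjection $Q_\alpha \to \bar N_{\alpha+1}/\bar N_\alpha$ is the image of $N_{\alpha+1} \cap p^\omega G = p^\omega N_{\alpha+1}$, so it is contained in $p^\omega Q_\alpha$. It also contains $p^\omega Q_\alpha$, because $\bar N_\alpha$ is closed. Hence $\bar N_{\alpha+1}/\bar N_\alpha \cong Q_\alpha/p^\omega Q_\alpha$ is $\Sigma$-cyclic by the induction hypothesis, and so is $\bar N_0 \cong N_0/p^\omega N_0$. Since $\bar N_\alpha$ is pure in $\bar G$, it has a $\Sigma$-cyclic complement in $\bar N_{\alpha+1}$ by~(F1). The group $\bar G$ is the direct sum of $\bar N_0$ and these complements.
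\end{proof}

\section{Blocks and Packets} \label{sec:packets}

By Theorem~\ref{thm:necessity}, a $p$-group $H$ need not have a half-factorial generating set. However, if $H$ sits inside a larger group, one can use generators outside $H$, and the words in these generators whose sums lie in $H$ form a monoid that need not be free. In this section, we construct the monoids of this kind that we need.

\subsection{Systems}

Let $H$ be a $p$-group.

\begin{definition}
A \emph{block} in $H$ consists of a subgroup $\Lambda$ of $p$-power index in some $\zz^n$, a homomorphism $\sigma \colon \Lambda \to H$, and a linear form $\wt$ on $\zz^n$ with positive rational coefficients. Its \emph{words} are the elements of $\Lambda \cap \nn_0^n$. A \emph{system} $\cs$ in $H$ consists of a family of blocks and a family of nonzero elements of $H$, called \emph{letters}, where a letter $y$ has sum $y$ and weight $1/\ord(y)$.
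\end{definition}

The monoid of words over $\cs$ is the direct sum of the free commutative monoid on the letters and the monoids of words of the blocks. The sums of these words form a subgroup $\langle \cs \rangle$ of $H$. For $a \in H$, an \emph{$a$-word} is a word with sum $a$ and weight $1/\ord(a)$; thus, a $0$-word has weight~$1$. We call $\cs$ \emph{half-factorial} if every zero-sum word over $\cs$ decomposes into $0$-words.

\begin{definition}
Let $q > 1$ and $M \ge 1$ be powers of $p$. A \emph{pair of type $(q,M)$} is a pair $(a,f)$ of elements of $H$ with $\ord(a) = q$, $\ord(f) = qM$, and $\langle a \rangle \cap \langle f \rangle = 0$. Its \emph{twist} is the element $c := a - Mf$, which has order $q$. A \emph{piece} for $(a,f)$ is a word of weight $1/(qM)$ with sum in $f + \langle c \rangle$, and it is \emph{plain} if its sum is $f$. A \emph{packet} for $(a,f)$ is a word that decomposes into $0$-words, $a$-words, and at most $M$ pieces, at most one of which is not plain.
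\end{definition}

\begin{lemma} \label{lem:block}
For each pair $(a,f)$ there is a block with image $\langle a,f \rangle$ all of whose words are packets for $(a,f)$.
\end{lemma}

\begin{proof}
Let $(q,M)$ be the type of the pair, and set $K := qM$. Let $\Lambda$ consist of all $x \in \zz^K$ for which there are integers $k \equiv m \pmod M$ such that all the coordinates of $x$ are congruent to $k$ modulo $K$ and add up to $K^2m$. Then $\Lambda \supseteq K^2M\zz^K$. Give each coordinate weight $K^{-3}$, so that $\wt(x) = m/K$, and set
\[
	\sigma(x) := kf + \frac{m-k}{M}\,a = mf + \frac{m-k}{M}\,c .
\]
This does not depend on the choice of $k$, and the image of $\sigma$ is $\langle a,f \rangle$.

Write a word as $x = k(1, \dots, 1) + Ky$ with $0 \le k < K$ and $y \in \nn_0^K$. The coordinates of $y$ add up to $Km - k$. The words with $(k,m) = (0,M)$ are $a$-words, those with $m = 1$ are pieces, and those with $(k,m) = (1,1)$ are plain pieces. If $m > M$, then $Km - k \ge KM$, and so we can split off an $a$-word. We may therefore assume that $1 \le m \le M$. If $k = 0$, then $x$ is an $a$-word. Otherwise $k \ge m$, because $k \equiv m \pmod M$. As $Km - k \ge (m-1)(K-1)$, we can then split off $m-1$ plain pieces, and what remains is a piece.
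\end{proof}

\subsection{Refining a Pair}

If $(a,g)$ is a pair of type $(q,M')$ with twist $c$ and $q$ divides $M'$, then $(a,g+c)$ is a pair with the same type and twist, and it generates the same group. The plain pieces for these two pairs have different sums, which allows us to assemble $a$-words out of them.

\begin{lemma} \label{lem:merge}
Let $(a,g)$ be a pair of type $(q,ML)$ with twist $c$, where $L = q^2$. Let $U$ and $U'$ be packets for $(a,g)$ and $(a,g+c)$, respectively. If $\sigma(U+U') \in \langle a, Lg \rangle$, then $U + U'$ is a packet for $(a,Lg)$.
\end{lemma}

\begin{proof}
The pair $(a,Lg)$ has type $(q,M)$ and twist $c$. Let $k_1$ and $k_2$ be the numbers of pieces in $U$ and $U'$. The hypothesis on the sum gives $k_1 + k_2 = kL$ for some integer $k \le 2M$. Suppose that $k > M$. Then $\ldb ML - k_1 + 1, k_2 - 1 \rdb$ is a subinterval of $\ldb 1, ML-1 \rdb$ with at least $L - 1 \ge q$ elements, so it contains some $j \equiv 1 \pmod q$. Take $j$ plain pieces from $U'$ and $ML - j$ plain pieces from $U$. Together they have weight $1/q$ and sum $MLg + c = a$, so they form an $a$-word. Removing it, we may assume that $k \le M$.

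In each of the two packets, gather the plain pieces into bundles of $q$. Every bundle has sum $qg$. The number of pieces left over is a multiple of $q$ and is at most $2q \le L$. Hence the $kL$ pieces can be arranged into $k$ groups of $L$ so that all groups but at most one are unions of bundles. These groups are the required pieces for $(a,Lg)$.
\end{proof}

\begin{lemma} \label{lem:refine}
Let $(a,f)$ be a pair of type $(q,M)$, and set $D := \langle a,f \rangle$. Then there is a finite $p$-group $D' \supseteq D$, containing pairs $(a_l,g_l)$ with twists $c_l$ for $l \in \ldb 1,n \rdb$, such that the following statements hold.
\begin{enumerate}
\item The elements $a_l$ and $g_l$ generate $D'$, and $f \in pD'$. Each $(a_l, g_l + c_l)$ is a pair generating $\langle a_l, g_l \rangle$.
\item Every homomorphism $\rho \colon D \to H$ with $\rho(f) \in qH$ extends to a homomorphism $D' \to H$ that vanishes on all the $g_l$.
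\item In any system in a group containing $D'$, let $U_l$ and $U'_l$ be packets for $(a_l,g_l)$ and $(a_l, g_l + c_l)$, respectively. If $W := \sum_l (U_l + U'_l)$ has its sum in $D$, then $W$ is a packet for $(a,f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $E := q^2M$, $n := E - qM \ge 2$, $q' := qE$, and $L := (q')^2$. Let $T$ be the group with generators $a_1, \dots, a_n, e$ and relations $qa_l = e$ and $Ee = 0$. Then $\ord(e) = E$, $\ord(a_l) = q'$, and $T/\langle e \rangle \cong (\zz/q\zz)^n$. Take cyclic groups $\langle g_l \rangle$ of order $q'ML$, write $f_l := Lg_l$ and $c_l := a_l - Mf_l$, and define
\[
	D' := \Big( T \oplus \bigoplus_{l=1}^n \langle g_l \rangle \Big) \Big/ \Big\langle q \sum_{l=1}^n c_l \Big\rangle .
\]
A multiple of $q\sum_l c_l$ that lies in $T$ is zero, so $T$ embeds into $D'$, and
\begin{equation} \label{eq:quotient}
	D'/T = \bigoplus_l \langle g_l \rangle \Big/ \Big\langle qM \sum_l f_l \Big\rangle .
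\end{equation}
Since $n \ge 2$, each $g_l$ has order $q'ML$ modulo $T$. Hence $(a_l,g_l)$ is a pair of type $(q',ML)$ with twist $c_l$. The element $\sum_l a_l + Me$ of $T$ has order $q$, because $n + qM = E$. The element $e + \sum_l f_l$ has order $qM$ modulo $T$, and its product with $qM$ is $qMe + q\sum_l a_l = 0$. We can therefore identify $D$ with a subgroup of $D'$ by putting
\[
	a = \sum_l a_l + Me \quad \text{and} \quad f = e + \sum_l f_l .
\]
Then $D \cap T = \langle a \rangle$, and the twist of $(a,f)$ is $c = \sum_l c_l$. Statement~(1) is now clear.

(2) Write $\rho(f) = qz$, so that $Ez = 0$. Send $a_1$ to $z + \rho(a)$, the other $a_l$ to $z$, the element $e$ to $qz$, and every $g_l$ to $0$. This respects the relations of $T$, and it sends $q\sum_l c_l$ to $qnz = (q-1)Ez = 0$. It sends $a$ to $\rho(a) + Ez = \rho(a)$ and $f$ to $\rho(f)$.

(3) Set $W_l := U_l + U'_l$, and write $\sigma(W_l) \in r_l g_l + \langle a_l \rangle$. As $\sigma(W) \in D$, it follows from~\eqref{eq:quotient} that all the $r_l$ are congruent modulo $q'ML$ to the same multiple of $L$. By Lemma~\ref{lem:merge}, each $W_l$ is a packet for the pair $(a_l,f_l)$ of type $(q',M)$. Fix a corresponding decomposition of $W_l$ and discard its $0$-words. If it has $M$ pieces and their total sum is $a_l$, merge them into an $a_l$-word. Suppose that $W_l$ now consists of $m_l$ many $a_l$-words and $k_l$ pieces with total sum $k_l f_l + i_l c_l$, where $i_l = 0$ if $k_l = 0$. Since $r_l \equiv L(k_l - Mi_l) \pmod{q'ML}$, the residue of $k_l - Mi_l$ modulo $q'M$ is independent of $l$.

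If some $k_l$ is zero, then this residue is zero. In that case every $k_l$ is zero, since otherwise we would have $k_l = M$ and $i_l \equiv 1 \pmod{q'}$, and the pieces would have been merged. If no $k_l$ is zero, then the $k_l$ lie in $\ldb 1,M \rdb$ and are congruent modulo $M$. In both cases the $k_l$ have a common value $k \in \ldb 0,M \rdb$, and the $i_l$ have a common value $i$ modulo $q'$. So the total sum of all the pieces is $kf - ke + ic$. It follows that $\sum_l m_l a_l - ke$ lies in $D \cap T$, and so it equals $ma$ for some $m \in \ldb 0, q-1 \rdb$. Comparing first modulo $\langle e \rangle$ and then in $\langle e \rangle$, we find $t_l, j \in \nn_0$ such that
\[
	m_l = m + qt_l \quad \text{and} \quad \sum_l t_l = mM + k + jE;
\]
here $j \ge 0$ because $mM + k \le qM < E$.

Any $q$ of the $a_l$-words, for a fixed $l$, form an $e$-word. Thus, we have at our disposal $mM + k + jE$ many $e$-words and, for each $l$, exactly $m$ further $a_l$-words and $k$ pieces. One $a_l$-word for each $l$, together with $M$ of the $e$-words, forms an $a$-word, since $n/q' + M/E = 1/q$. One piece for each $l$, together with one $e$-word, has weight $n/(q'M) + 1/E = 1/(qM)$, and its sum is $f$ if these pieces are plain. Putting all the pieces that are not plain into the same combination, whose sum is then $f + ic$, we obtain $k$ pieces for $(a,f)$, at most one of which is not plain. The remaining $jE$ many $e$-words form $0$-words. Hence $W$ is a packet for $(a,f)$.
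\end{proof}

\section{Adjoining Roots} \label{sec:roots}

Throughout this section, $H$ is a $p$-group of uncountable final rank $\kappa$, and $B$ is a subgroup as in~(F2). Thus, $|H/B| = \kappa$ and $H = B + p^kH$ for all $k$. We will construct a half-factorial system $\cs$ with $\langle \cs \rangle = H$. Call a subgroup $A$ of $H$ \emph{small} if $B \subseteq A$ and $|A/B| < \kappa$.

\subsection{Iterated Refinement}

The next lemma lets us carry out abstract finite extensions inside $H$.

\begin{lemma} \label{lem:embed}
For each $k \in \nn$, the following statements hold.
\begin{enumerate}
\item For every power $q$ of $p$, the inclusion $H[q] \subseteq B[q] + p^kH$ holds.
\item Let $A$ be a small subgroup of $H$, let $\hat A \supseteq A$ be a $p$-group with $\hat A/A$ finite, and let $\rho \colon \hat A \to H$ be a homomorphism fixing $A$ pointwise. Then there is an embedding $\hat A \to H$ that fixes $A$ pointwise and agrees with $\rho$ modulo $p^kH$.
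\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $t \in H[q]$ as $b + p^kx$ with $b \in B$. By purity, $qb = qp^kb'$ for some $b' \in B$. Then $b - p^kb' \in B[q]$ is congruent to $t$ modulo $p^kH$.

(2) Let $p^m$ annihilate $\hat A/A$. By purity and~(1), the group $(p^{k+m}H)[p]$ maps onto $(H/B)[p]$, which has cardinality $\kappa$. So it contains arbitrarily large finite subgroups meeting the small subgroup $\rho(\hat A)$ trivially. Taking roots of a basis of such a subgroup, we obtain an embedding $\tau \colon \hat A/A \to p^kH$ whose image meets $\rho(\hat A)$ trivially. The map $x \mapsto \rho(x) + \tau(x + A)$ is as required.
\end{proof}

\begin{prop} \label{prop:iterate}
Let $A$ be a small subgroup of $H$, and let $\mathcal{P}$ be a nonempty finite list of pairs $(a,f)$ in $A$, each satisfying $f \in \ord(a)H$. Then there is a countable system $\ct$ in $H$ such that the following statements hold.
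\begin{enumerate}
\item For each $(a,f)$ in $\mathcal{P}$, the element $f$ lies in $p\langle \ct \rangle$.
\item The group $\langle \ct \rangle$ is generated by $p \langle \ct \rangle$ and the letters of $\ct$.
\item Every word over $\ct$ with sum in $A$ decomposes into packets, one for each pair in $\mathcal{P}$.
\end{enumerate}
\end{prop}

\begin{proof}
Starting from $A_0 := A$ and $\mathcal{P}_0 := \mathcal{P}$, we construct small subgroups $A_t$ and lists $\mathcal{P}_t$ that satisfy the hypotheses of the proposition. At stage $t \ge 1$, apply Lemma~\ref{lem:refine} to the first pair $(a,f)$ of $\mathcal{P}_{t-1}$, and let $A_t$ be the pushout of $A_{t-1}$ and $D'$ over $D$. By Lemmas~\ref{lem:refine}(2) and~\ref{lem:embed}(2), we can identify $A_t$ with a subgroup of $H$ in such a way that $g_l \in \ord(a_l)H$ for all $l$. Note that $A_{t-1} \cap D' = D$. Put into $\ct$ the letters $a_l$ and the blocks that Lemma~\ref{lem:block} provides for the pairs $(a_l, g_l + c_l)$. Obtain $\mathcal{P}_t$ from $\mathcal{P}_{t-1}$ by deleting $(a,f)$ and appending the pairs $(a_l,g_l)$ at the end.

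The letters and blocks of stage $t$ generate $D'$, so $f \in p\langle \ct \rangle$. Every pair that enters the list is eventually treated. This gives~(1), and it also shows that each $g_l$ lies in $p\langle \ct \rangle$, which gives~(2).

For~(3), fix $s \in \nn$. We prove by downward induction on $t \le s$ that a word involving only the stages $t+1, \dots, s$ and having its sum in $A_t$ decomposes into packets, one for each pair in $\mathcal{P}_t$. For $t = s$ the word is empty. Assume the assertion for some $t \ge 1$, and consider a word involving the stages $t, \dots, s$ with sum in $A_{t-1}$. Its part from stage $t$ has its sum in $D'$, and this part decomposes into packets $U'_l$ for the pairs $(a_l, g_l + c_l)$, since the letters $a_l$ are $a_l$-words. The rest has its sum in $A_t$, so it decomposes into packets $U_l$ for the pairs $(a_l,g_l)$ and packets for the pairs of $\mathcal{P}_{t-1}$ other than $(a,f)$. The latter packets have their sums in $A_{t-1}$. Therefore $\sum_l (U_l + U'_l)$ has its sum in $A_{t-1} \cap D' = D$, and it is a packet for $(a,f)$ by Lemma~\ref{lem:refine}(3). This completes the induction. The case $t = 0$ gives~(3), as each word involves only finitely many stages.
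\end{proof}

\subsection{Admissible Systems}

Fix a basis of $B$, and let $\cs_0$ be the system without blocks whose letters are the nonzero elements $p^ib$ with $b$ in this basis. It is half-factorial: the part of a zero-sum word belonging to a given $b$ has integral weight, and a finite family of negative powers of $p$ with integral sum can be partitioned into subfamilies with sum~$1$.

We call a system $\cs \supseteq \cs_0$ \emph{admissible} if it is half-factorial, $\langle \cs \rangle$ is small, and $\langle \cs \rangle$ is generated by $p\langle \cs \rangle$ and the letters of $\cs$. An \emph{extension} of $\cs$ is an admissible system obtained by adding countably many letters and blocks. Half-factoriality will always be checked by means of the following transfer principle.

\begin{enumerate}
\item[(T)] Let $\cs$ be half-factorial. If every word over $\ct$ with sum in $\langle \cs \rangle$ decomposes into $0$-words and $y$-words for letters $y$ of $\cs$, then $\cs \cup \ct$ is half-factorial.
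\end{enumerate}

To see this, decompose the $\ct$-part of a zero-sum word in this way, set aside the $0$-words, and treat each $y$-word as a copy of the letter $y$.

Let $\cs$ be admissible, set $A := \langle \cs \rangle$, and fix $k \in \nn$. Each of the following operations produces an extension of $\cs$. In each case we describe a group $\hat A$ and a map $\rho$, and then apply Lemma~\ref{lem:embed}(2) and~(T).

\begin{enumerate}
\item[(O1)] \emph{Given a power $q > 1$ of $p$ and $g \in H[q]$, add a letter $y$ of order $q$ with $y - g \in p^kH$.} Take $\hat A = A \oplus \langle y \rangle$ and $\rho(y) = g$. The new words with sum in $A$ are the multiples of the $0$-word $qy$.
\smallskip

\item[(O2)] \emph{Given a letter $u \in pH$, add a letter $y$ with $py = u$.} Adjoin $y$ subject only to this relation, and let $\rho(y)$ be a $p$-th root of $u$. The new words with sum in $A$ are the multiples of the $u$-word $py$.
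\smallskip

\item[(O3)] \emph{Given a letter $u$ of order $q$ and a letter $e \in qp^kH$ of order $E$, add letters $a_1, \dots, a_E$ of order $qE$ such that $qa_l = e$, $\sum_l a_l = u$, and $a_l \in p^kH$ for $l \ge 2$.} Adjoin the $a_l$ subject only to the two displayed kinds of relations, which are compatible because $qu = 0 = Ee$. Write $e = qz$ with $z \in p^kH$, and set $\rho(a_1) = u - (E-1)z$ and $\rho(a_l) = z$ for $l \ge 2$. A new word has its sum in $A$ precisely when its multiplicities are congruent modulo $q$. It then decomposes into copies of the $u$-word $\sum_l a_l$ and the $e$-words $qa_l$.
\end{enumerate}

In particular, (O1) and (O3) allow us to write any letter $u$ as the sum of a $u$-word whose letters all have any prescribed $p$-power order greater than $\ord(u)$.

\begin{lemma} \label{lem:root}
Let $\cs$ be admissible, let $q > 1$ be a power of $p$, and set $Q := pq^3$. If $u_1, \dots, u_r \in H[q]$ are letters of $\cs$, not necessarily distinct, and $u_1 + \dots + u_r \in QH$, then $u_1 + \dots + u_r \in p\langle \cs' \rangle$ for some extension $\cs'$ of $\cs$.
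\end{lemma}

\begin{proof}
We extend $\cs$ several times without changing its name.
\smallskip

CASE 1: $1 \le r \le q+1$. Set $E := q^2 > r$. Use (O1) to add a letter $e \in qQH$ of order $E$. For each $j$, apply (O3) to $u_j$ and $e$, obtaining letters $a_{j,1}, \dots, a_{j,E}$ with $a_{j,l} \in QH$ for $l \ge 2$. Then apply (O2) to each $a_{j,l}$ with $l \ge 2$. The element $v := \sum_j a_{j,1}$ lies in $QH$ and is congruent to $\sum_j u_j$ modulo $p\langle \cs \rangle$. So it suffices to treat $v$.

The word consisting of $\ord(u_j)$ copies of $a_{j,1}$ for each $j$ and $E - r$ copies of $e$ is a $0$-word. Its letters have order at most $q^3$, and it contains $\sum_j a_{j,1}$ as a proper subword. Rewrite each letter of this subword in new letters of order $Q$, and each remaining occurrence of a letter in new letters of order $pQ$. We obtain a $0$-word $b_1 + \dots + b_n$ and an index $m \in \ldb 1, n-1 \rdb$ such that $b_1 + \dots + b_m$ has sum $v$ and $\ord(b_i) = \nu_i Q$, where $\nu_i = 1$ for $i \le m$ and $\nu_i = p$ for $i > m$. Thus,
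\[
	w := \sum_i \nu_i b_i = (1-p)v
\]
lies in $QH$ and satisfies $Qw = 0$. Let $A$ be the group generated by the current system. Take cyclic groups $\langle h_i \rangle$ of orders $\nu_i Q$, and set
\[
	\hat A := \Big( A \oplus \bigoplus_i \langle h_i \rangle \Big) \Big/ \Big\langle \sum_i \nu_i (b_i - h_i) \Big\rangle .
\]
Then $A$ embeds into $\hat A$, and $\sum_i t_i h_i \in A$ if and only if there is $t \in \zz$ such that
\begin{equation} \label{eq:diagonal}
	t_i \equiv t\nu_i \pmod{\nu_i Q} \quad \text{for every } i .
\end{equation}
In particular, since $n \ge 2$, each $(b_i,h_i)$ is a pair of type $(\nu_i Q, 1)$. Applying Lemma~\ref{lem:embed}(2) with $\rho(h_1) = w$ and $\rho(h_i) = 0$ for $i \ge 2$, we identify $\hat A$ with a subgroup of $H$ in such a way that $h_i \in \nu_i Q H$ for all $i$. Let $\ct$ be the system that Proposition~\ref{prop:iterate} provides for $\hat A$ and these pairs.

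We verify the hypothesis of~(T). A word over $\ct$ with sum in $A$ decomposes into $0$-words, $b_i$-words, and at most one piece for each pair $(b_i,h_i)$. The piece with index $i$ has weight $1/\ord(b_i)$ and sum $b_i + t_i(b_i - h_i)$ for some integer $t_i$; we set $t_i = 0$ if that piece is absent. Then $\sum_i t_i h_i \in A$, so~\eqref{eq:diagonal} holds for some $t$. If $Q$ divides $t$, then each piece is a $b_i$-word. Otherwise no $t_i$ is zero, and so all $n$ pieces are present. Together they have weight $\sum_i 1/\ord(b_i) = 1$ and sum $\sum_i b_i + t\sum_i \nu_i (b_i - h_i) = 0$, so they form a $0$-word.

Hence $\cs \cup \ct$ is half-factorial, and it is admissible by Proposition~\ref{prop:iterate}(2). Finally, $w = \sum_i \nu_i h_i \in p\langle \ct \rangle$, and so $v \in p\langle \ct \rangle$.
\smallskip

CASE 2: $r > q+1$. Use (O1) to add a letter $y$ of order $q$ congruent to $u_1 + u_2$ modulo $QH$. By Case~1, we can arrange that $u_1 + u_2 + (q-1)y \in p\langle \cs \rangle$. As $y + u_3 + \dots + u_r \in QH$ has fewer terms, we conclude by induction on $r$.
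\end{proof}

\begin{theorem} \label{thm:system}
There is a half-factorial system $\cs \supseteq \cs_0$ with at most $\kappa$ blocks such that $\langle \cs \rangle = H$.
\end{theorem}

\begin{proof}
We first show that if $\cs$ is admissible and $t \in H$, then $t \in \langle \cs' \rangle$ for some extension $\cs'$ of $\cs$. By induction on the order of $t$, we may assume that $pt \in \langle \cs \rangle$. By admissibility, after subtracting an element of $\langle \cs \rangle$ from $t$, we may assume that $pt$ is a sum of letters. Let $q > 1$ be a power of $p$ annihilating $t$ and these letters, and set $Q := pq^3$. By Lemma~\ref{lem:embed}(1), after subtracting an element of $B[q]$ we may further assume that $t \in QH$. Since $B[q]$ is generated by letters of $\cs_0$, the element $pt$ is still a sum of letters in $H[q]$. Lemma~\ref{lem:root} now gives an extension $\cs'$ and $t' \in \langle \cs' \rangle$ with $pt = pt'$. If $t - t' \notin \langle \cs' \rangle$, then $t - t'$ generates a group of order $p$ meeting $\langle \cs' \rangle$ trivially, and~(T) allows us to add it as a letter.

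Now list representatives of $H/B$ in a sequence of length $\kappa$. Starting from $\cs_0$, pass to an extension capturing the next representative at each successor step, and take unions at limit steps. The system at a step $\alpha < \kappa$ has at most $|\alpha| + \aleph_0$ letters and blocks outside $\cs_0$, so it generates a small subgroup. The other two conditions of admissibility are preserved by unions of chains. The union of all these systems is the desired one.
\end{proof}

\section{Characterization of Realizable Torsion Groups} \label{sec:main}

We now pass from systems to alphabets and combine the result with Theorem~\ref{thm:necessity}.

\subsection{From Systems to Class Groups}

The coordinates of the blocks will become generators of finite height.

\begin{theorem} \label{thm:sufficiency}
Let $G$ be a reduced $p$-group such that $G/p^\omega G$ is $\Sigma$-cyclic and $\fr(G/p^\omega G) = \fr(G)$. Then $G$ is realizable.
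\end{theorem}

\begin{proof}
Set $H := p^\omega G$. If $\fr(H) \le \aleph_0$, then $G$ is simply presented by~(F4), and so it is realizable. Otherwise, take $B$ and $\cs$ as in Theorem~\ref{thm:system}. For each basis element $b$ of $B$ and each $k \in \nn$, add to $\cs$ a block labeled $(b,k)$ with $\Lambda = \zz$, $\sigma(1) = b$, and $\wt(1) = 1/\ord(b)$. The system remains half-factorial by~(T). Let $(\Lambda_i \subseteq \zz^{n_i})_{i \in I}$ be its blocks.

We have $|I| \le |H| \le \fr(G) = \fr(G/H)$. So a fixed cyclic decomposition of $G/H$ has, for each $k$, at least $|I|$ summands of order greater than $p^k$. We can therefore assign to the indices $i \in I$ pairwise disjoint families $\mathcal{C}_i$ of these summands, each having members of unbounded order.

Fix $i$, and write $n := n_i$. The group $\Lambda_i$ has a basis $v_1, \dots, v_n$ such that the first nonzero coordinate of $v_j$ is the $j$-th one and is a power $\lambda_j$ of $p$. Choose successively powers $d_1, \dots, d_n$ of $p$ such that the numbers $\lambda_j d_j$ are the orders of distinct members of $\mathcal{C}_i$ and $\lambda_j d_j$ divides $d_{j+1}$ for $j < n$. For the block $(b,k)$, require also that $d_1 \ge p^k$. Let $\Delta_i$ be the diagonal matrix with entries $d_1, \dots, d_n$. Then $\Delta_i v_j$ is $\lambda_j d_j$ times an integer vector whose first nonzero coordinate is a $1$ in position $j$. These vectors form a basis of $\zz^n$, and so $\zz^n/\Delta_i \Lambda_i \cong \bigoplus_j \zz/\lambda_j d_j \zz$.

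Now define
\[
	G' := \Big( H \oplus \bigoplus_{i \in I} \zz^{n_i} \Big) \Big/ \big\langle \Delta_i x - \sigma(x) : i \in I \text{ and } x \in \Lambda_i \big\rangle .
\]
Then $G'$ is a $p$-group containing $H$, and $G'/H \cong \bigoplus_i \zz^{n_i}/\Delta_i \Lambda_i$. Thus, $G/H \cong G'/H \oplus C$ for some $\Sigma$-cyclic group $C$. The blocks $(b,k)$ show that $B \subseteq p^kG'$, and hence $H = B + p^kH \subseteq p^kG'$, for all $k$. Since $G'/H$ is $\Sigma$-cyclic, $p^\omega G' = H$. It follows from~(F3) that $G \cong G' \oplus C$, and so it suffices to prove that $G'$ is realizable.

Consider the alphabet consisting of the letters of $\cs$ and the standard basis vectors of the groups $\zz^{n_i}$, where the $j$-th basis vector receives its weight in the block divided by $d_j$. This alphabet generates $G'$. In a zero-sum word, the $i$-th component must have the form $\Delta_i x$ for a word $x$ of the $i$-th block. Hence the zero-sum words over this alphabet correspond, additively and with the same weights, to the zero-sum words over $\cs$. As $\cs$ is half-factorial, every atom has weight~$1$, and Proposition~\ref{prop:criterion} applies.
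\end{proof}

\subsection{The Main Theorem}

We are now ready to characterize realizability.

\begin{theorem} \label{thm:main}
For a torsion group $G$, the following statements are equivalent.
\begin{enumerate}
\item[(a)] The Ulm factor $G/G^1$ is a direct sum of cyclic groups.
\item[(b)] The group $G^{(\kappa)}$ is realizable for some cardinal $\kappa \ge 1$.
\item[(c)] The group $G \oplus C$ is realizable for some direct sum $C$ of finite cyclic groups.
\item[(d)] The group $G$ is a pure subgroup of a realizable torsion group.
\end{enumerate}
If the Ulm factor of $G$ is large, then they are also equivalent to the following statement.
\begin{enumerate}
\item[(e)] The group $G$ is the class group of a half-factorial Dedekind domain.
\end{enumerate}
\end{theorem}

\begin{proof}
Each of (b), (c), and (e) clearly implies (d).
\smallskip

(d) $\Rightarrow$ (a): If $G$ is pure in a realizable torsion group $K$, then $G^1 = G \cap K^1$, and so $G/G^1$ embeds into $K/K^1$. Now apply Theorem~\ref{thm:necessity} and~(F1).
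\smallskip

(a) $\Rightarrow$ (e), when the Ulm factor is large: The group $G$ is the direct sum of a divisible group and the reduced parts of its primary components. The latter are realizable by Theorem~\ref{thm:sufficiency}.
\smallskip

(a) $\Rightarrow$ (b) and (c): Set $\kappa := |G| + \aleph_0$ and $C := \bigoplus_{n \ge 2} (\zz/n\zz)^{(\kappa)}$. Both $G^{(\kappa)}$ and $G \oplus C$ have $\Sigma$-cyclic Ulm factors, so it suffices to check that these factors are large. For $G \oplus C$, all the final ranks in question equal $\kappa$. For $G^{(\kappa)}$, let $R$ be the reduced part of $G_p$. If $R$ is bounded, then both final ranks at $p$ are zero. Otherwise $R/p^\omega R$ is unbounded, because $R$ is reduced, and both final ranks equal $\kappa$.
\end{proof}

\begin{remark} \label{rem:open}
Let $R$ be a reduced $p$-group, and set $\mu := \fr(R/p^\omega R)$. A reduced $p$-group with basic subgroup $B$ has at most $|B|^{\aleph_0}$ elements \cite[\S34]{lF70}. Applying this to the groups $p^nR$ gives $\mu \le \fr(R) \le \mu^{\aleph_0}$. So the Ulm factor of $R$ is automatically large if $\mu^{\aleph_0} = \mu$. The torsion groups left undecided by Theorem~\ref{thm:main} are those satisfying~(a) for which $\mu < \fr(R)$ at some prime. We do not know whether any such group is realizable.
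\end{remark}

The criterion does not restrict the first Ulm subgroup at all.

\begin{cor} \label{cor:ulm}
Every reduced $p$-group $H$ is the first Ulm subgroup of a realizable reduced $p$-group.
\end{cor}

\begin{proof}
Let $G$ be obtained from $H$ by adjoining, for each $h \in H$ and $n \in \nn$, a generator $x_{h,n}$ subject only to $p^n x_{h,n} = h$. Then $G/H$ is $\Sigma$-cyclic of final rank $|H| + \aleph_0 = |G|$, and $p^\omega G = H$. So $G$ is reduced, and Theorem~\ref{thm:sufficiency} applies.
\end{proof}

At the other extreme, when the first Ulm subgroup vanishes we recover the bound of~\cite{hK26} from a structural statement.

\begin{cor} \label{cor:separable}
A $p$-group $G$ with $p^\omega G = 0$ is realizable if and only if it is $\Sigma$-cyclic, in which case $|G| \le |G/pG| + \aleph_0$.
\end{cor}

We conclude with an example in which both extremes meet.

\begin{example}
Let $H$ be the torsion subgroup of $\prod_{n \ge 1} \zz/p^n\zz$. Then $p^\omega H = 0$, the group $H$ is uncountable, and $H/pH$ is countable. So $H$ is not realizable, as Kim showed. By Theorem~\ref{thm:main}, it is not even a pure subgroup of a realizable torsion group. However, Corollary~\ref{cor:ulm} provides a half-factorial Dedekind domain whose class group is a reduced $p$-group $G$ with $p^\omega G = H$. This group is not simply presented, since otherwise $p^\omega G$ would be $\Sigma$-cyclic. Thus, the sufficient condition of Geroldinger and G\"obel is not necessary, even for reduced $p$-groups.
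\end{example}

\begin{thebibliography}{99}

\bibitem{lC60} L. Carlitz, \emph{A characterization of algebraic number fields with class number two}, Proc. Amer. Math. Soc. \textbf{11} (1960) 391--392.

\bibitem{CCGS21} S.~T. Chapman, J. Coykendall, F. Gotti, and W.~W. Smith, \emph{Length-factoriality in commutative monoids and integral domains}, J. Algebra \textbf{578} (2021) 186--212.

\bibitem{CG97} S.~T. Chapman and A. Geroldinger, \emph{Krull domains and monoids, their sets of lengths, and associated combinatorial problems}, in: Factorization in Integral Domains, Lecture Notes in Pure and Appl. Math. 189, Marcel Dekker, 1997, pp. 73--112.

\bibitem{lC66} L. Claborn, \emph{Every abelian group is a class group}, Pacific J. Math. \textbf{18} (1966) 219--222.

\bibitem{CS11} J. Coykendall and W.~W. Smith, \emph{On unique factorization domains}, J. Algebra \textbf{332} (2011) 62--70.

\bibitem{pC67} P. Crawley, \emph{Abelian $p$-groups determined by their Ulm sequences}, Pacific J. Math. \textbf{22} (1967) 235--239.

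\bibitem{EM02} P.~C. Eklof and A.~H. Mekler, \emph{Almost Free Modules: Set-theoretic Methods}, revised edition, North-Holland, 2002.

\bibitem{lF70} L. Fuchs, \emph{Infinite Abelian Groups I}, Academic Press, 1970.

\bibitem{lF73} L. Fuchs, \emph{Infinite Abelian Groups II}, Academic Press, 1973.

\bibitem{GG98} W. Gao and A. Geroldinger, \emph{Half-factorial domains and half-factorial subsets of abelian groups}, Houston J. Math. \textbf{24} (1998) 593--611.

\bibitem{GG03} A. Geroldinger and R. G\"obel, \emph{Half-factorial subsets in infinite abelian groups}, Houston J. Math. \textbf{29} (2003) 841--858.

\bibitem{GKL25} A. Geroldinger, H. Kim, and K.~A. Loper, \emph{On long-term problems in multiplicative ideal theory and factorization theory}, arXiv:2502.21020.

\bibitem{HM68} P. Hill and C. Megibben, \emph{Extending automorphisms and lifting decompositions in abelian groups}, Math. Ann. \textbf{175} (1968) 159--168.

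\bibitem{hK26} H. Kim, \emph{Half-factorial generating sets and the realization of Dedekind class groups}, arXiv:2611.19262.

\bibitem{MS86} D. Michel and J.-L. Steffan, \emph{R\'epartition des id\'eaux premiers parmi les classes d'id\'eaux dans un anneau de Dedekind et \'equid\'ecomposition}, J. Algebra \textbf{98} (1986) 82--94.

\bibitem{aZ80} A. Zaks, \emph{Half-factorial domains}, Israel J. Math. \textbf{37} (1980) 281--302.

\end{thebibliography}

\end{document}
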